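\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exact size of Eshelby domains of arbitrary shape from four-point correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volume of the Eshelby domains in a viscous liquid is expressed exactly in terms of three fourth-order strain cumulants. For randomly oriented misfits, the relation holds for any domain shape and any clustering or overlap of the domains, with no correction for harmonic vibrations. The mean four-point distance used earlier to estimate the size is shown to diverge. It is replaced by a finite length which bounds the volume from above, with equality only for spheres.
\end{abstract}

\maketitle

\section{Four-point evidence on the domain size}

Relaxation and entropy data of metallic glasses led Buchenau \cite{supp,main} to about forty atoms in the Eshelby domain responsible for the viscous flow. To check this number, he calculated the four-point amplitude correlation of one sphere of radius $R$, with an approximate outer displacement field. He obtained a mean distance of $1.92R$ and compared it with simulated four-point lengths \cite{karmakar}. The point-to-set lengths \cite{biroli}, which correspond to only $1.18R$, remained a difficulty.

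Other work has not removed the need for an assumed shape. The far field of a rearrangement supplies only the product of volume and misfit \cite{moriel}, and fits of single events use circular inclusions \cite{nicolas}. Toninelli et al.\ \cite{toninelli} calculated the four-point function of phonons and, separately, that of independent compact events without an elastic field. The elastic field is seen in stress and displacement correlations \cite{lemaitre,flenner}, and Cao and Wolynes \cite{cao} have recently summed it over independent sources to get the motion of one tracer. There is also the problem that events trigger each other \cite{ozawa}, so a four-point length may measure a cluster of domains.

The present paper shows that four-point correlations nevertheless fix the volume of the single domain. The central result is eq.~(\ref{rule}), in which both shape and clustering cancel. The amplitude correlation of Ref.~\cite{supp} is then treated with the exact field, for the sphere and for all other shapes, and the same ensemble is put into a frozen cavity.

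\section{The elastic field of a domain of arbitrary shape}

As in Ref.~\cite{supp}, the medium is a homogeneous, isotropic, linear elastic continuum. Let $G$ be its shear modulus, $\nu$ its Poisson ratio and $\kappa=(1-2\nu)/(2-2\nu)$, so $0\le\kappa<3/4$. A domain is a measurable set of volume $V$ with the characteristic function $\chi$. In a transformation, its stress-free strain changes by a uniform traceless misfit $\epsilon$. Such tensors are vectors in the five-dimensional shear space, with $\epsilon\cdot\epsilon'={\rm tr}(\epsilon\epsilon')$.

For a unit vector $\bm n$, put $p=|\epsilon\bm n|^2$ and $q=\bm n\cdot\epsilon\bm n$. With a bar for the average over $\bm n$,
\begin{equation}\label{av}
\overline{p}=\frac{|\epsilon|^2}{3},\quad
\overline{q^2}=\frac{2|\epsilon|^2}{15},\quad
\overline{p^2}=\frac{2|\epsilon|^4}{15},\quad
\overline{pq^2}=\frac{2|\epsilon|^4}{35},\quad
\overline{q^4}=\frac{4|\epsilon|^4}{105}.
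\end{equation}
It suffices to check these for $\epsilon={\rm diag}(-1,-1,2)$, because all invariants of degree two and four are multiples of $|\epsilon|^2$ and $|\epsilon|^4$. The same values result if $\bm n$ is fixed and $\epsilon$ is rotated at random.

The displacement field \cite{eshelby,mura} at the wavevector $\bm k=k\bm n$ is
\begin{equation}\label{uk}
\hat{\bm u}(\bm k)=-\frac{2i}{k}\hat\chi(\bm k)\,\bm v,\qquad
\bm v=\epsilon\bm n-(1-\kappa)q\,\bm n .
\end{equation}
At a distant point $r\bm n$ of an infinite medium,
\begin{equation}\label{far}
\bm u=\frac{V}{4\pi r^2}\left[2\kappa\,\epsilon\bm n+3(1-\kappa)q\,\bm n\right]+O(r^{-3}).
\end{equation}
By eq.~(\ref{uk}), the traceless part of the strain has the transform $\hat\chi\,S(\bm n)\epsilon$. Here $S(\bm n)$ is the symmetric $5\times5$ matrix with $\epsilon\cdot S\epsilon=2p-2(1-\kappa)q^2$. Taking $\bm n$ as a coordinate axis, one reads off its eigenvalues $1,1,4\kappa/3,0,0$. Thus the two numbers
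\begin{equation}\label{sc}
s=\frac{{\rm tr}\,S}{5}=\frac{6+4\kappa}{15},\qquad
c=\frac{{\rm tr}\,S^2}{25}=\frac{18+16\kappa^2}{225}
\end{equation}
do not depend on $\bm n$. The first is Eshelby's shear factor of the sphere. From eq.~(\ref{av}),
\begin{equation}\label{s2}
\overline{(\epsilon\cdot S\epsilon)^2}=\frac{24+16\kappa+16\kappa^2}{105}|\epsilon|^4=\frac{5s^2+10c}{7}|\epsilon|^4 .
\end{equation}

\section{Two sum rules for the domain volume}

Consider a periodic sample of volume $V_s$ at zero mean stress. Between the times $0$ and $t$, a random number of domains $i$, each of volume $V$, change their misfit by $\epsilon_i$. Repeated jumps of one domain count with their net change. The statistics is translation invariant, and $\sum_i|\epsilon_i|^2$ has a finite mean square.

The mean strain of the sample changes by $\Gamma/V_s$, with $\Gamma=V\sum_i\epsilon_i$. Let $e(\bm x)$ be the local strain change minus this mean, and $Gb=\frac12\int e:C:e\,d^3x$, with the elastic tensor $C$. Both $\Gamma$ and $e$ are obtained from the displacements, without locating any domain. They define three fourth cumulants,
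\begin{align}
M_4&=\langle|\Gamma|^4\rangle-\langle|\Gamma|^2\rangle^2-2\sum_{\alpha\beta}\langle\Gamma_\alpha\Gamma_\beta\rangle^2,\nonumber\\
M_b&=\langle|\Gamma|^2b\rangle-\langle|\Gamma|^2\rangle\langle b\rangle,\label{cum}\\
M_e&=\int d^3x\Big[\langle(\Gamma\cdot e)^2\rangle-\sum_{\alpha\beta}\langle\Gamma_\alpha\Gamma_\beta\rangle\langle e_\alpha e_\beta\rangle\Big],\nonumber
\end{align}
where $\alpha,\beta$ label the five shear components. Terms with $\langle\Gamma_\alpha e(\bm x)\rangle$ are absent, because this average is independent of $\bm x$ and $e$ has the spatial mean zero. Cumulants of independent fields add, and a Gaussian field has no fourth cumulant. Therefore independent harmonic vibrations do not contribute to eq.~(\ref{cum}).

The misfit will be called {\it isotropic} if, for given domains and given eigenvalues of the $\epsilon_i$, the principal axes of the $\epsilon_i$ are independent and uniformly distributed. This is the case in the ensemble of Ref.~\cite{main}, where the energy of a domain depends only on the magnitude of its own misfit. The number, positions, shapes and misfit magnitudes may be correlated in any way, and the domains may overlap.

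For isotropic misfit, the domain volume obeys
\begin{equation}\label{rule}
\left(\frac1V-\frac1{V_s}\right)M_4=\frac{7\left[5(s^2+c)M_b-2sM_e\right]}{5s(5s^2+3c)} .
\end{equation}
The coefficients depend on the Poisson ratio alone. For $\nu=1/3$, the right side is $(510M_b-315M_e)/151$.

To derive this, note that mechanical equilibrium implies $\int e:C:(e-\sum_i\epsilon_i\chi_i)\,d^3x=0$, so $b=\sum_i\int\chi_i\,\epsilon_i\cdot e\,d^3x$. With $w_{il}=\hat\chi_i\hat\chi_l^*/V_s$, Parseval's identity gives
\begin{align}
|\Gamma|^2b&=V^2\sum_{\bm k\ne0}\sum_{iljm}w_{il}\,(\epsilon_j\cdot\epsilon_m)(\epsilon_i\cdot S\epsilon_l),\nonumber\\
\int(\Gamma\cdot e)^2d^3x&=V^2\sum_{\bm k\ne0}\sum_{iljm}w_{il}\,(\epsilon_j\cdot S\epsilon_i)(\epsilon_m\cdot S\epsilon_l).\label{pars}
\end{align}
Average first over the orientations. Each $\epsilon_i$ has the mean zero and, the shear space being irreducible, the covariance $|\epsilon_i|^2\delta_{\alpha\beta}/5$. A term vanishes if any index occurs only once. Three kinds of terms remain.

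For four equal indices, the two lines of eq.~(\ref{pars}) give $|\epsilon_i|^4w_{ii}$ times $s$ and $(5s^2+10c)/7$, respectively. For $j=m\ne i=l$, they give $|\epsilon_i|^2|\epsilon_j|^2w_{ii}$ times $s$ and $c$. For $i\ne l$, the two cases $(j,m)=(i,l)$ and $(l,i)$ together give $|\epsilon_i|^2|\epsilon_l|^2w_{il}$ times $2s/5$ and $s^2+c$.

None of these factors depends on the direction of $\bm k$. In the first two kinds of terms, the shape therefore enters only through
\begin{equation}\label{porod}
\sum_{\bm k\ne0}w_{ii}=V-\frac{V^2}{V_s}\equiv V',
\end{equation}
which is the same for all shapes. Define $Q=\langle\sum_i|\epsilon_i|^2\rangle$, $X=\langle\sum_i|\epsilon_i|^4\rangle$ and
\begin{equation}
Y=\Big\langle\sum_{i\ne l}|\epsilon_i|^2|\epsilon_l|^2\Big\rangle-Q^2,\qquad
Z=\Big\langle\sum_{i\ne l}|\epsilon_i|^2|\epsilon_l|^2\sum_{\bm k\ne0}w_{il}\Big\rangle .
\end{equation}
The second moments are $\langle\Gamma_\alpha\Gamma_\beta\rangle=V^2Q\delta_{\alpha\beta}/5$, $\langle b\rangle=sV'Q$ and $\int\sum_\alpha\langle e_\alpha^2\rangle d^3x=5cV'Q$. Their subtraction in eq.~(\ref{cum}) supplies the term $-Q^2$ of $Y$, and one finds
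\begin{align}
M_4&=V^4\left[X+\tfrac75Y\right],\nonumber\\
M_b&=V^2\left[sV'(X+Y)+\tfrac25sZ\right],\label{three}\\
M_e&=V^2\left[\tfrac17(5s^2+10c)V'X+cV'Y+(s^2+c)Z\right].\nonumber
\end{align}
The factor $7/5=1+2/5$ comes from the three pairings in $|\Gamma|^4$. Now $Z$ cancels in the combination
\begin{equation}
5(s^2+c)M_b-2sM_e=\tfrac57s(5s^2+3c)\,V^2V'\left[X+\tfrac75Y\right],
\end{equation}
and $X$ and $Y$ appear in the same proportion as in $M_4$. Since $V'/V^2=1/V-1/V_s$, this is eq.~(\ref{rule}). It determines $V$ whenever $M_4\ne0$.

Eq.~(\ref{porod}) is Porod's invariant of small angle scattering \cite{porod}. Used at second order, it would give $V'/V^2=\langle b\rangle/(s\langle|\Gamma|^2\rangle)$. But the measured $\langle b\rangle$ contains about $3k_BT/G$ per atom from the vibrations, which has to be removed first. Eq.~(\ref{rule}) needs no such subtraction.

A nonspherical domain has soft shear directions, so its thermal misfit is in general not isotropic. This case can also be solved if the domains are independent (a Poisson process) and jump once. The misfit energy of a single domain is the quadratic form
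\begin{equation}\label{en}
E(\epsilon)=G\left[V'|\epsilon|^2-b(\epsilon)\right].
\end{equation}
Following Ref.~\cite{main}, take a constant density of states in shear space and a jump rate proportional to $\exp[(E_0-E_1)/2k_BT]$ from state 0 to state 1. In equilibrium, a jump then has the weight $\exp[-(E_0+E_1)/2k_BT]$. The two states are independent Gaussian vectors, and their difference $\epsilon$ has the weight $\exp[-E(\epsilon)/4k_BT]$.

Thus $\epsilon$ is a linear function of a standard Gaussian vector $\zeta$ in five dimensions, with $E=2k_BT|\zeta|^2$. Length and direction of $\zeta$ are independent, and $\langle|\zeta|^4\rangle/\langle|\zeta|^2\rangle=7$. It follows that $\langle|\epsilon|^2E\rangle=14k_BT\langle|\epsilon|^2\rangle$ for every shape. For a Poisson process, a cumulant is the mean number of events times the corresponding moment of one event (Campbell's theorem \cite{kingman}). Multiplying eq.~(\ref{en}) by $V^2|\epsilon|^2$ and averaging, one gets the second sum rule
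\begin{equation}\label{rule2}
\left(\frac1V-\frac1{V_s}\right)M_4=M_b+\frac{14k_BT}{G}M_2 ,
\end{equation}
where $M_2$ is the part of $\langle|\Gamma|^2\rangle$ due to the jumps. It holds for any mixture of shapes.

\section{The four-point length of the sphere}

In this section and the next, the medium is infinite and the transformations form a Poisson process of density $n_d$. The domain diameters are bounded, the misfit has zero mean for each shape, and $\langle|\epsilon|^4\rangle$ is finite. For the total displacement $\bm U$, Campbell's theorem gives
\begin{align}
f_4(\bm r)&\equiv\langle U^2(0)U^2(\bm r)\rangle-\langle U^2\rangle^2-2\sum_{\mu\lambda}\langle U_\mu(0)U_\lambda(\bm r)\rangle^2\nonumber\\
&=n_d\Big\langle\int u^2(\bm x)\,u^2(\bm x+\bm r)\,d^3x\Big\rangle .\label{f4}
\end{align}
The last expression is the single-event correlation of Ref.~\cite{supp}, up to normalization. The first line shows how to measure it at any event density and in the presence of vibrations.

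Let $P(r)$ be the fraction of $\int f_4\,d^3r$ at distances beyond $r$. For one domain at the origin, let $a=\int u^2d^3x$, and let $a_>(r)$ be the part of this integral outside the radius $r$. Eqs.~(\ref{av}) and (\ref{far}) give
\begin{equation}
\lim_{r\to\infty}r\,a_>(r)=A\equiv\frac{9-6\kappa+7\kappa^2}{30\pi}V^2|\epsilon|^2 .
\end{equation}
Fix $0<\delta<1/2$. Two points are more than $r$ apart if one lies within the radius $\delta r$ and the other beyond $(1+\delta)r$. Conversely, if they are more than $r$ apart, one lies beyond $(1-\delta)r$ or both lie beyond $\delta r$. The weight of such pairs is therefore between
\[
2[a-a_>(\delta r)]\,a_>((1+\delta)r)\quad{\rm and}\quad 2a\,a_>((1-\delta)r)+a_>(\delta r)^2 .
\]
Both expressions are bounded by a constant times $|\epsilon|^4/r$, so limits and averages can be exchanged. Taking $r\to\infty$ and then $\delta\to0$,
\begin{equation}\label{xi}
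\xi\equiv\lim_{r\to\infty}rP(r)=\frac{2\langle aA\rangle}{\langle a^2\rangle}>0 .
\end{equation}

Consequently, the mean distance calculated up to a cutoff $r_c$ grows as $\xi\ln r_c$, whatever the shape. The argument also applies to the simplified inverse-square field of Ref.~\cite{supp}, so the mean value $1.92R$ depends on the range of integration. The length $\xi$ does not.

To evaluate $a$, let $I(\bm n)$ be the integral along $\bm n$ of the squared area of the sections of the domain normal to $\bm n$. This area has the one-dimensional Fourier transform $\hat\chi(k\bm n)$, so $\int_0^\infty|\hat\chi(k\bm n)|^2dk=\pi I(\bm n)$. By eq.~(\ref{uk}),
\begin{equation}\label{a}
a=\frac2\pi\,\overline{v^2I},\qquad v^2=p-(1-\kappa^2)q^2 .
\end{equation}
The sphere has $I=I_0=3V^2/(5R)$ and $a=a_0=2(3+2\kappa^2)V^2|\epsilon|^2/(25\pi R)$. Its four-point length is thus
\begin{equation}\label{xi0}
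\xi_0=\frac{5(9-6\kappa+7\kappa^2)}{6(3+2\kappa^2)}\,R
\end{equation}
for any misfit distribution. This is $2.12R$ for $\nu=1/3$ and $2.5R$ for $\nu=1/2$.

\section{Bounds for all other shapes}

For an arbitrary mixture of shapes of volume $V$, define $R$ by $V=4\pi R^3/3$. Then
\begin{equation}\label{b1}
\xi\ge\xi_0\qquad\text{for isotropic misfit},
\end{equation}
with equality only for spheres. If the misfit is correlated with the shape in any way, one still has
\begin{equation}\label{b2}
\xi\ge(7/10)^{1/3}\xi_0>0.88\,\xi_0 .
\end{equation}
The constant in eq.~(\ref{b2}) is not claimed to be optimal.

Both bounds rest on the geometrical inequality
\begin{equation}\label{geo}
\overline{I^3}\le I_0^3 ,
\end{equation}
a close relative of the affine inequalities of Haddad and Ludwig \cite{haddad}. It follows from two classical results. The first is Busemann's intersection inequality \cite{busemann,dann}: among bounded measurable sets of given volume, the centered ball has the largest mean cubed area of the plane sections through the origin. The second is the Riesz rearrangement inequality \cite{lieb}: the integral $\iint\chi_1(\bm y)\chi_2(\bm x)\chi_3(\bm x-\bm y)\,d^3x\,d^3y$ does not decrease if the three sets are replaced by centered balls of the same volumes.

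Let $g(\bm y)$ be the overlap volume of the domain with its copy shifted by $\bm y$, and $g_0$ the same function for the sphere. Let $g^*$ be the function whose level sets $\{g^*>\lambda\}$ are centered balls with the volumes of the sets $\{g>\lambda\}$. The quantity $I(\bm n)$ equals the integral of $g$ over the central plane normal to $\bm n$, which is the integral over $\lambda$ of the section areas of $\{g>\lambda\}$. Minkowski's integral inequality and Busemann's inequality then bound $(\overline{I^3})^{1/3}$ by the integral of $g^*$ over a central plane. Written as a volume integral, this is the first step in
\begin{equation}
\big(\overline{I^3}\big)^{1/3}\le\int\frac{g^*(\bm y)}{2|\bm y|}d^3y\le\int\frac{g_0(\bm y)}{2|\bm y|}d^3y=I_0 .
\end{equation}
For the second step, note that the integral of $g^*$ over a centered ball equals that of $g$ over some set of the same volume. By the Riesz inequality, it is at most the integral of $g_0$ over the ball. Since $1/|\bm y|$ is a positive superposition of characteristic functions of centered balls, eq.~(\ref{geo}) is proved.

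Now put $J=I/I_0$, $\psi=v^2/\overline{v^2}$ and $z=a/a_0=\overline{\psi J}$. Eq.~(\ref{xi}) becomes
\begin{equation}\label{ratio}
\frac{\xi}{\xi_0}=\frac{\langle|\epsilon|^4z\rangle}{\langle|\epsilon|^4z^2\rangle}.
\end{equation}
With $\gamma=1-\kappa^2$, eq.~(\ref{av}) gives for every $\epsilon\ne0$
\begin{equation}
\overline{\psi^2}=\frac{15(14-12\gamma+4\gamma^2)}{7(5-2\gamma)^2}\le\frac{10}{7},
\end{equation}
the inequality being equivalent to $(\gamma+2)(\gamma-1)\le0$. Since $\overline\psi=1$, the inequalities of H\"older and Schwarz yield
\begin{equation}
z\le\big(\overline{\psi^{3/2}}\big)^{2/3}\big(\overline{J^3}\big)^{1/3}\le\big(\overline{\psi^2}\big)^{1/3}\le(10/7)^{1/3}.
\end{equation}
Inserted into eq.~(\ref{ratio}), this proves eq.~(\ref{b2}).

For eq.~(\ref{b1}), fix the shape and the eigenvalues of $\epsilon$, and denote the orientation average by $\langle\ \rangle_o$. Write $m=\overline J$ and $\overline{J^2}=m^2(1+\Delta)$. Then $\langle z\rangle_o=m$ and
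\[
z-m=\overline{(\psi-1)(J-m)}=\overline{(\psi-1)J}.
\]
The Schwarz inequality applied to the first form gives $(z-m)^2\le3m^2\Delta/7$. Applied to the second, it gives $(z-m)^2\le m\,\overline{(\psi-1)^2J}$, with an orientation average of at most $3m^2/7$. Hence
\begin{equation}\label{chain}
\langle z^2\rangle_o\le m^2\left[1+\tfrac37\min(1,\Delta)\right]\le m^2(1+\Delta)^{2/3}\le m .
\end{equation}
The middle step holds because $(1+\Delta)^{2/3}$ is increasing and concave, with $2^{2/3}>10/7$. The last step follows from $(\overline{J^2})^2\le\overline J\;\overline{J^3}\le m$. So $\langle z^2\rangle_o\le\langle z\rangle_o$, and eq.~(\ref{ratio}) gives eq.~(\ref{b1}).

Equality in eq.~(\ref{chain}) requires $\Delta=0$ and $m=1$. But $\overline I=\int g\,d^3y/(2|\bm y|)$ is the Coulomb self-energy of the domain, which at fixed volume is maximal only for the ball, up to sets of measure zero \cite{lieb}.

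\section{The sphere in a frozen cavity}

A point-to-set calculation freezes the displacements outside a cavity around the domain. The free energy of the domain is then still quadratic in its misfit. Measured from its minimum, it is $E=GV\epsilon\cdot K\epsilon$, where $K$ is the stiffness matrix for a wall at rest. The frozen displacements only shift the minimum, which has no effect for a constant density of states.

For the free sphere, $K=1-s$. In any cavity, the eigenvalues of $K$ lie between $1-s$ and 1, because the wall restricts the admissible displacement fields but always admits $\bm u=0$. With the jump rates of Section III and an unchanged barrier, the integration over the final states gives an escape rate proportional to $(\det K)^{-1/2}\exp(E_0/2k_BT)$. The thermal distribution of $E_0$ does not depend on $K$. The wall therefore shifts the whole lifetime spectrum by one factor,
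\begin{equation}\label{lam}
\Lambda=\left[\frac{\det K}{(1-s)^5}\right]^{1/2}\le(1-s)^{-5/2}.
\end{equation}

For a concentric wall of radius $L=R/y$, the known solution of the confined inclusion \cite{li} reads in the present notation
\begin{equation}
K=1-s+sy^3+\frac{21(1-\kappa)^2}{5(2+3\kappa)}\,y^3(1-y^2)^2 .
\end{equation}
For $\nu=1/3$, this gives $\Lambda=1.2$ at $L=3R$, $2.0$ at $1.70R$ and $3.3$ at $1.18R$, with the upper limit 4.8.

The wall has to come closer than about $1.7R$ merely to double the lifetimes. A point-to-set radius of $1.18R$ is therefore no argument against the Eshelby picture. On the other hand, eq.~(\ref{lam}) cannot account for the drastic slowing down in small simulated cavities \cite{kob}. That requires a further effect, such as a higher barrier or the discreteness of the states.

\section{Consequences for the estimate of forty atoms}

At the packing fraction 0.66 of Ref.~\cite{supp}, forty atoms of diameter $d$ correspond to $R=1.96d$. For $\nu=1/3$, independent spheres of this size have $\xi=4.15d$. Conversely, eq.~(\ref{b1}) limits the number of atoms to
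\begin{equation}
N_c\le0.56\,(\xi/d)^3
\end{equation}
for all shapes, and eq.~(\ref{b2}) to $0.80\,(\xi/d)^3$ for all misfit distributions. Since eq.~(\ref{rule}) supplies $V$ separately, the ratio $\xi/\xi_0$ decides whether independent domains with isotropic misfit are spheres.

The published lengths \cite{karmakar} cannot be inserted for $\xi$. They are Ornstein-Zernike lengths of an overlap function, a different quantity. No data have been evaluated here, so the number forty is neither confirmed nor refuted. It can be tested by evaluating eq.~(\ref{cum}) in a simulation.

The relations are exact within the continuum model, and three limits should be kept in mind. First, eq.~(\ref{rule}) allows one event to influence where and how strongly others occur, but not the orientation of their misfit. Second, all domains were given the same volume. For independent domains of different volumes the cumulants add, so the sum rules give the average of $1/V$ with the weight $V^4|\epsilon|^4$. Third, atomic displacements define a strain only up to a wavenumber $k_m$, which cuts off the sum in eq.~(\ref{porod}). For a sphere, Porod's law \cite{porod} gives a missing fraction of about $3/(\pi Rk_m)$. This is 12 percent for forty atoms at the Debye wavenumber, and the volume would be overestimated by about that amount.

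\begin{thebibliography}{99}
\bibitem{supp} U. Buchenau, arXiv:1904.12805 (2019).
\bibitem{main} U. Buchenau, arXiv:1902.02746 (2019).
\bibitem{karmakar} S. Karmakar, C. Dasgupta, and S. Sastry, Phys. Rev. Lett. {\bf 105}, 015701 (2010).
\bibitem{biroli} G. Biroli, S. Karmakar, and I. Procaccia, Phys. Rev. Lett. {\bf 111}, 165701 (2013).
\bibitem{moriel} A. Moriel, Y. Lubomirsky, E. Lerner, and E. Bouchbinder, Phys. Rev. E {\bf 102}, 033008 (2020).
\bibitem{nicolas} A. Nicolas and J. Rottler, Phys. Rev. E {\bf 97}, 063002 (2018).
\bibitem{toninelli} C. Toninelli, M. Wyart, L. Berthier, G. Biroli, and J.-P. Bouchaud, Phys. Rev. E {\bf 71}, 041505 (2005).
\bibitem{lemaitre} A. Lema\^itre, Phys. Rev. Lett. {\bf 113}, 245702 (2014).
\bibitem{flenner} E. Flenner and G. Szamel, Phys. Rev. Lett. {\bf 114}, 025501 (2015).
\bibitem{cao} Z. Cao and P. G. Wolynes, arXiv:2610.19602 (2026).
\bibitem{ozawa} M. Ozawa and G. Biroli, Phys. Rev. Lett. {\bf 130}, 138201 (2023).
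\bibitem{eshelby} J. D. Eshelby, Proc. Roy. Soc. A {\bf 241}, 376 (1957).
\bibitem{mura} T. Mura, {\it Micromechanics of Defects in Solids}, 2nd ed. (Nijhoff, Dordrecht, 1987).
\bibitem{porod} G. Porod, Kolloid-Z. {\bf 124}, 83 (1951).
\bibitem{kingman} J. F. C. Kingman, {\it Poisson Processes} (Oxford University Press, 1993).
\bibitem{haddad} J. Haddad and M. Ludwig, {\it Affine Hardy-Littlewood-Sobolev inequalities}, arXiv:2212.12194.
\bibitem{busemann} H. Busemann, Pacific J. Math. {\bf 3}, 1 (1953).
\bibitem{dann} For measurable sets, see R. J. Gardner, Adv. Math. {\bf 216}, 358 (2007), and S. Dann, G. Paouris, and P. Pivovarov, arXiv:1501.02048.
\bibitem{lieb} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Theorems 3.7 and 3.9.
\bibitem{li} S. Li, R. A. Sauer, and G. Wang, J. Appl. Mech. {\bf 74}, 770 (2007).
\bibitem{kob} L. Berthier and W. Kob, Phys. Rev. E {\bf 85}, 011102 (2012).
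\end{thebibliography}

\end{document}
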